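\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\opA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\modE}{\mathcal{E}}
\newcommand{\pred}{\mathfrak{p}}
\newcommand{\chr}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Riesz transform and spectral multipliers on flow trees]{Riesz transform and spectral multipliers on flow trees via a factorisation of the resolvent}
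\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\opL$ be the flow Laplacian of a locally finite tree with a flow measure. We give a short proof of the theorem of Martini, Santagati, Tabacco and Vallarino on the Riesz transform $\nabla\opL^{-1/2}$, covering the $L^p$ bounds for all $p\in(1,\infty)$, the weak type $(1,1)$ bound and the Hardy space bound. The main point is that the resolvent of $\opL$ is the product of a geometric average of shifts and its adjoint. We combine this identity with a finite version of the recent obstacle decomposition. No heat kernel estimates, Calder\'on--Zygmund theory or approximation by quotients of homogeneous trees are needed. The same two tools yield the Mihlin--H\"ormander theorem for $\opL$ with smoothness $s>3/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the results}
Let $T$ be a locally finite tree with graph distance $d$ and a distinguished end, called the root at infinity. The neighbour of a vertex $x$ in the direction of the root is denoted by $\pred(x)$, and $x\le y$ means that $y=\pred^n(x)$ for some $n\ge0$. We fix a level function $\ell:T\to\ZZ$, that is, a function with $\ell(\pred(x))=\ell(x)+1$ for all $x$.

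\begin{definition}
The pair $(T,m)$ is a \emph{flow tree} if $m:T\to(0,\infty)$ satisfies
\begin{equation}\label{f:flow}
m(x)=\sum_{y\,:\,\pred(y)=x}m(y),\qquad x\in T.
\end{equation}
\end{definition}

We regard $m$ as a measure on $T$. The flow gradient, the flow Laplacian and the Riesz transform are
\[
\nabla f=f-f\circ\pred,\qquad \opL=\tfrac12\nabla^*\nabla,\qquad \Rz=\nabla\opL^{-1/2},
\]
adjoints being taken in $L^2(m)$. We write $H^1(m)$ for the atomic Hardy space of \cite{LSTV}. It was introduced for locally doubling $m$, and in that case its dual is the space $BMO(m)$ \cite[Theorem 4.10]{LSTV}. Its definition, recalled in Section \ref{ss:atoms}, makes sense on every flow tree.

Our main purpose is to give a simple proof of the following result.

\begin{theorem}\label{t:Riesz}
On every flow tree $(T,m)$, the operator $\Rz$ is bounded on $L^p(m)$ for all $p\in(1,\infty)$, is of weak type $(1,1)$, and is bounded from $H^1(m)$ to $L^1(m)$.
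\end{theorem}

For the canonical flow on a homogeneous tree, see \cite{HS,LMSTV,MSV}. The general case is due to Martini, Santagati, Tabacco and Vallarino \cite[Theorem 1.2]{MSTV}, who assume local doubling for the two endpoint bounds. The weak type bound without this assumption follows from a theorem of Wang on graphs \cite{W}, and is stated for flow trees by Ba\~nuelos, Hormozi and Volberg \cite[Corollary 6.5]{BHV}.

Our method also gives the two multiplier theorems of \cite{MSTV}, which extend work of Hebisch and Steger \cite{HS}. Here $L^2_s(\RR)$ is the $L^2$ Sobolev space of order $s$.

\begin{theorem}\label{t:mult}
Let $(T,m)$ be a flow tree and $s>3/2$. For all $F\in L^2_s(\RR)$ and $p\in[1,\infty]$,
\[
\|F(\opL)\|_{p\to p}\le C_s\|F\|_{L^2_s}.
\]
\end{theorem}

\begin{theorem}\label{t:MH}
Let $(T,m)$ be a flow tree, $s>3/2$, and $F:\RR\to\CC$ a Borel function. Fix $\chi\in C_c^\infty(3/4,5/4)$ with $\chi(1)=1$.
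\begin{enumerate}[label=(\roman*)]
\item The operator $F(\opL)$ is of weak type $(1,1)$ and bounded on $L^p(m)$ for all $p\in(1,\infty)$, provided that
\begin{equation}\label{f:twist}
\sup_{0<t\le1}\|F(t\cdot)\chi\|_{L^2_s}+\sup_{0<t\le1}\|F(2-t\cdot)\chi\|_{L^2_s}<\infty.
\end{equation}
\item Under the stronger hypothesis
\begin{equation}\label{f:std}
\sup_{0<t\le2}\|F(t\cdot)\chi\|_{L^2_s}<\infty,
\end{equation}
it is in addition bounded from $H^1(m)$ to $L^1(m)$ and, when $m$ is locally doubling, from $L^\infty(m)$ to $BMO(m)$.
\end{enumerate}
\end{theorem}

In \cite{MSTV} the endpoint bounds of Theorem \ref{t:MH} also require local doubling. According to the introduction of \cite{Liu}, Conde Alonso, Martini and Vallarino have since built a Calder\'on--Zygmund theory that gives endpoint estimates on arbitrary flow trees, with a Hardy space adapted to that generality. We know their work only from that account. Our contribution lies in the proofs, and we claim no novelty for the statements.

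\subsection{Proof strategy}
The proof of Theorem \ref{t:Riesz} in \cite{MSTV} starts from heat kernel estimates \cite{MSV} and a formula for $\Rz-\Rz^*$ \cite{LMSTV} on homogeneous trees. These are carried first to quotients of homogeneous trees and then, by rational approximation of the flow, to all flow trees. The Calder\'on--Zygmund theory of \cite{HS,LSTV} is used as well, and has to be made uniform in the degree. The papers \cite{BHV,W} shorten the part concerning weak type and $p\le2$, but their argument does not give the range $p>2$ or the Hardy space bound.

We obtain both of these from one identity. The flow condition says that the shift $\Sigma=I-\nabla$ is an isometry, that is, $\nabla+\nabla^*=\nabla^*\nabla$. Hence
\begin{equation}\label{f:key}
(I+\tau\nabla^*)(I+\tau\nabla)=I+2\tau(1+\tau)\opL,\qquad\tau>0.
\end{equation}
This is an operator form of the classical Wiener--Hopf factorisation of the simple random walk (see \cite[Chapter IV]{Sp}); it remains true for noncommuting $\Sigma$ and $\Sigma^*$ if the factors are kept in this order. It expresses $\Rz$ as an integral of operators $(P^*-PP^*)/\tau$, where $P=(I+\tau\nabla)^{-1}$ is a convex combination of powers of $\Sigma$. The term $PP^*$ is selfadjoint, so $\Rz-\Rz^*$ involves only powers of $\Sigma$ and powers of $\Sigma^*$, with coefficients independent of the tree. The range $p>2$ then follows by the comparison of $\Rz-\Rz^*$ with its counterpart on $\ZZ$ that was introduced in \cite{LMSTV} and used in \cite{MSTV}. In the usual near--far estimate for an atom, all we need to know about $P$ is that its coefficients form a probability distribution of mean $\tau$.

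For the weak type bound we write $f=g+\opL^{1/2}u$, with $g$ controlled in $L^2$ and $u$ of small support. This idea is due to Ouyang, Spector and Stockdale \cite{OSS}, and was developed in \cite{BHV,CJLL,W}. As in \cite{W}, we use that $I-\opL^{1/2}$ is a Markov operator. There one solves a regularised obstacle problem and then removes the regularisation. We instead run finitely many steps of the filling scheme of Chacon and Ornstein \cite{CO}, an iteration also familiar from the divisible sandpile \cite{LP}. This part of our proof is a modest simplification of the known one.

The proof of Theorem \ref{t:Riesz} occupies Sections \ref{s:tools} and \ref{s:Riesz}. The only theorems it quotes are the spectral theorem and Marcinkiewicz interpolation.

Section \ref{s:mult} treats multipliers by expanding $F$ in Chebyshev polynomials. The bound for the coefficients corresponds to \cite[Section 5.1]{MSTV}, and the dyadic and modulation reductions follow \cite{HS,MSTV}. To obtain weak type, we decompose $f=g+\opL^\alpha u$ with $\alpha$ small and compare $F(\opL)\opL^\alpha u$ with $-\opL^\alpha u$ off the support of $u$. Pointwise comparisons of this kind appear in \cite[Theorem 3.4]{BHV}. We use an averaged comparison, based on the maximal ergodic inequality, which reaches every $s>3/2$.

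\subsection{Some remaining questions}
We do not reprove the heat kernel bounds, the transference theorems or the counterexamples of \cite{MSTV}. Like the proof given there, our treatment of multipliers rests on $L^1$ bounds for dyadic pieces. It therefore does not answer the questions raised in \cite{MSTV} about the best smoothness threshold on an individual tree, or for weak type and $L^p$ bounds alone. Another question from that paper, whether $\Rz^*$ is of weak type $(1,1)$, has been answered in the negative by Liu \cite{Liu}.

\subsection*{Notation}
We write $\chr_S$ for the indicator of a set $S\subseteq T$, $S^c$ for its complement, and $c_{00}(T)$ for the space of finitely supported functions. The norm of $L^p(m)$ is $\|\cdot\|_p$, and $\langle f,g\rangle=\sum_x f(x)\overline{g(x)}m(x)$. An operator is \emph{positive} if it preserves nonnegative functions. The constants implicit in $\lesssim$ never depend on the flow tree.

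\section{Flow trees and flow Laplacians}\label{s:tools}

In this section we prove the factorisation of the resolvent, the decomposition lemma, and three elementary facts about atoms. A flow tree $(T,m)$ is fixed throughout.

\subsection{The flow Laplacian and its resolvent}
The shift and its adjoint are
\[
\Sigma f(x)=f(\pred(x)),\qquad \Sigma^*f(x)=\frac1{m(x)}\sum_{y\,:\,\pred(y)=x}f(y)\,m(y).
\]
By \eqref{f:flow}, both are positive contractions on every $L^p(m)$, both preserve constants and integrals, and $\Sigma^*\Sigma=I$. In particular
\begin{equation}\label{f:L}
\opL=\tfrac12(\nabla+\nabla^*)=I-\opA,\qquad \opA=\tfrac12(\Sigma+\Sigma^*),
\end{equation}
and the $L^2$ spectrum of $\opL$ lies in $[0,2]$. If $f\in L^2(m)$ and $\opL f=0$, then $\nabla f=0$, so $f$ is constant, and $f=0$ because $m(T)=\infty$. Thus $\opL$ is injective and $\opL^{1/2}$ has dense range. Since $\|\nabla f\|_2=\sqrt2\,\|\opL^{1/2}f\|_2$, there is a unique bounded operator $\Rz$ on $L^2(m)$ with
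\[
\Rz\opL^{1/2}=\nabla.
\]
This is the Riesz transform, and its norm is $\sqrt2$.

For $t>0$ put $J_t=(I+t^2\opL)^{-1}$. We have $\int_0^N\nabla J_t\,dt=\Rz\arctan(N\opL^{1/2})$, so the spectral theorem gives
\begin{equation}\label{f:Rint}
\Rz=\lim_{N\to\infty}\frac2\pi\int_0^N\nabla J_t\,dt
\end{equation}
in the strong operator topology of $L^2(m)$.

Let $\tau=\tau(t)$ be the positive solution of $2\tau(1+\tau)=t^2$, and set
\[
P_t=\sum_{j\ge0}\gamma_t(j)\,\Sigma^j,\qquad \gamma_t(j)=\frac{\tau^j}{(1+\tau)^{j+1}}.
\]
The coefficients form a geometric distribution:
\begin{equation}\label{f:geom}
\sum_{j\ge0}\gamma_t(j)=1,\qquad \sum_{j\ge0}j\,\gamma_t(j)=\tau.
\end{equation}

\begin{lemma}\label{l:factor}
For all $t>0$,
\begin{equation}\label{f:factor}
J_t=P_tP_t^*,\qquad \nabla J_t=\tau^{-1}(P_t^*-P_tP_t^*).
\end{equation}
Moreover, for $t\ge2$,
\begin{equation}\label{f:grad}
\|J_t\nabla^*\|_{1\to1}\le 4/t,\qquad \|\nabla J_t\nabla^*\|_{1\to1}\le 16/t^2.
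\end{equation}
\end{lemma}
\begin{proof}
The series defining $P_t$ is the Neumann series for the inverse of $(1+\tau)I-\tau\Sigma=I+\tau\nabla$. Hence $\tau\nabla P_t=I-P_t$. The identity \eqref{f:key} follows from \eqref{f:L}, and inverting it gives $J_t=P_tP_t^*$. This proves \eqref{f:factor}, and also
\[
J_t\nabla^*=\tau^{-1}P_t(I-P_t^*),\qquad \nabla J_t\nabla^*=\tau^{-2}(I-P_t)(I-P_t^*).
\]
Now $P_t$ and $P_t^*$ are contractions on $L^1(m)$. If $t\ge2$, then $\tau\ge1$, so $t^2\le4\tau^2$, and \eqref{f:grad} follows.
\end{proof}

\subsection{A decomposition lemma}
Only the case $\alpha=1/2$ of the next lemma is needed for the Riesz transform.

\begin{lemma}\label{l:fill}
Let $\alpha\in(0,1)$, $\lambda>0$ and $0\le f\in c_{00}(T)$. There are nonnegative $g,u\in L^1(m)\cap L^2(m)$ such that $f=g+\opL^\alpha u$ and
\[
\|g\|_1=\|f\|_1,\qquad \|g\|_2^2\le2\lambda\|f\|_1,\qquad m(\{u>0\})\le\|f\|_1/\lambda.
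\]
\end{lemma}
\begin{proof}
We may assume that $f\ne0$. By the binomial series,
\[
Q:=I-\opL^\alpha=\sum_{n\ge1}(-1)^{n-1}\binom{\alpha}{n}\opA^n,
\]
where the coefficients are positive and have sum $1$. So $Q$ is positive, is bounded on $L^1(m)$ and $L^2(m)$, and preserves integrals. Since $|1-\mu^\alpha|<1$ for $\mu\in(0,2]$ and $\opL$ is injective, the spectral theorem shows that $\|Q^nf\|_2\to0$.

Starting from $g_0=f$, we repeatedly use $Q$ to redistribute the excess over $\lambda$:
\[
e_n=g_n-\min\{g_n,\lambda\},\qquad g_{n+1}=\min\{g_n,\lambda\}+Qe_n=g_n-\opL^\alpha e_n.
\]
Every $g_n$ is nonnegative and has the same integral as $f$. Also $e_0\le f$ and $e_{n+1}\le Qe_n$, so $0\le e_n\le Q^nf$. Therefore, for $N$ large enough,
\[
\|g_N\|_2\le\|\min\{g_N,\lambda\}\|_2+\|e_N\|_2\le(\lambda\|f\|_1)^{1/2}+\|Q^Nf\|_2\le(2\lambda\|f\|_1)^{1/2}.
\]
Take $g=g_N$ and $u=e_0+\dots+e_{N-1}$, so that $f=g+\opL^\alpha u$. If $g_n(x)\ge\lambda$, then $g_{n+1}(x)\ge\lambda$. Hence $g\ge\lambda$ on $\{u>0\}$, which gives the last bound.
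\end{proof}

\subsection{Atoms}\label{ss:atoms}
As in \cite{LSTV}, fix $\beta\ge12$. An \emph{atom} is a function $a$ supported in a trapezoid
\[
D=\{x\le z: h\le d(x,z)<k\},
\]
where $z\in T$ and $h,k$ are positive integers with $2\le k/h\le\beta$, such that $|a|\le1/m(D)$ and $\sum_xa(x)m(x)=0$. (Singletons are also admitted as supports in \cite{LSTV}, but they carry only the zero atom.) The space $H^1(m)$ consists of the sums $\sum_i\lambda_ia_i$ of multiples of atoms with $\sum_i|\lambda_i|<\infty$, and is normed by the infimum of $\sum_i|\lambda_i|$. Note that $\|a\|_1\le1$ for every atom.

\begin{lemma}\label{l:atom}
Let $a$ be an atom as above, and let $B=\{x\le z:d(x,z)<k+h\}$.
\begin{enumerate}[label=(\roman*)]
\item\label{en:near} $\|\chr_B\,\cO a\|_1\le\sqrt3\,\|\cO\|_{2\to2}$ for every bounded operator $\cO$ on $L^2(m)$.
\item\label{en:supp} $\Sigma^i(\Sigma^*)^ja$ is supported in $B$ whenever $i+j\le h$.
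\item\label{en:div} $a=\nabla^*b$ for some $b\in c_{00}(T)$ with $\|b\|_1\le\beta h$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{f:flow}, the vertices $x\le z$ at a given distance from $z$ have total measure $m(z)$. So $m(B)/m(D)=(k+h)/(k-h)\le3$. As $\|a\|_2\le m(D)^{-1/2}$, part \ref{en:near} follows from the Cauchy--Schwarz inequality.

Part \ref{en:supp} holds because $\Sigma^*$ moves supports one step up, and $\Sigma$ one step down.

For part \ref{en:div}, let $b(x)=m(x)^{-1}\sum_{y\le x}a(y)m(y)$. Then $b-\Sigma^*b=a$. The support and cancellation of $a$ show that $b(x)=0$ unless $x\le z$ and $0<d(x,z)<k$. Each of these $k-1$ levels contributes at most $\|a\|_1$ to $\|b\|_1$.
\end{proof}

\begin{remark}\label{r:ext}
Suppose that a bounded operator $\cO$ on $L^2(m)$ satisfies a weak type $(1,1)$ inequality for nonnegative $f\in c_{00}(T)$. By linearity it satisfies one on all of $c_{00}(T)$, and in particular $|\cO f(x)|\le C\|f\|_1/m(x)$. So $\cO$ extends to $L^1(m)$, and the extension turns $L^1$ convergence into pointwise convergence. By Fatou's lemma, the extension is of weak type $(1,1)$, and it is bounded from $H^1(m)$ to $L^1(m)$ if $\|\cO a\|_1$ is bounded uniformly over all atoms. It is therefore enough to prove our endpoint bounds for nonnegative $f\in c_{00}(T)$ and for atoms.
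\end{remark}

\section{The Riesz transform}\label{s:Riesz}

We prove the three parts of Theorem \ref{t:Riesz} in turn.

\begin{proof}[Proof of Theorem \ref{t:Riesz}, weak type and case $p\le2$]
Let $0\le f\in c_{00}(T)$ and $\lambda>0$. Lemma \ref{l:fill} with $\alpha=1/2$ gives
\[
\Rz f=\Rz g+\nabla u.
\]
If $S=\{u>0\}$, then $\nabla u$ vanishes outside $S\cup\pred^{-1}(S)$, and $m(\pred^{-1}(S))=m(S)$ by \eqref{f:flow}. Thus
\[
m(\{|\Rz f|>\lambda\})\le2m(S)+\lambda^{-2}\|\Rz g\|_2^2\le6\|f\|_1/\lambda.
\]
Marcinkiewicz interpolation now gives the $L^p$ bound for $p\in(1,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Riesz}, case $p>2$]
By the previous case and duality, $\Rz^*$ is bounded on $L^p(m)$, so it suffices to bound $\Rz-\Rz^*$. Since $P_tP_t^*$ is selfadjoint, \eqref{f:Rint} and \eqref{f:factor} give
\begin{equation}\label{f:skew}
\langle(\Rz-\Rz^*)f,g\rangle=\lim_{N\to\infty}\frac2\pi\int_0^N\langle(P_t^*-P_t)f,g\rangle\,\frac{dt}{\tau(t)}.
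\end{equation}

Consider first the flow tree $\ZZ$, with $\pred(i)=i+1$ and the counting measure, and mark its operators with a subscript. The operators $\Sigma_\ZZ$ and $\Sigma_\ZZ^*$ commute, and they are interchanged by the reflection $i\mapsto-i$. By \eqref{f:Rint}, this reflection conjugates $\Rz_\ZZ$ into $\Rz_\ZZ^*$. Hence both are bounded on $\ell^p(\ZZ)$, and so is $\cK=\Rz_\ZZ-\Rz_\ZZ^*$.

Now let $f,g\in c_{00}(T)$ and $X=\supp f\cup\supp g$. Choose an integer $l$ with $\ell\ge l$ on $X$, and let $W$ be the finite set of the vertices $w$ of level $l$ such that $w\le x$ for some $x\in X$. Iterating \eqref{f:flow}, we see that
\begin{equation}\label{f:slice}
\sum_{x\in T}\varphi(x)\,m(x)=\sum_{w\in W}m(w)\sum_{i\ge0}\varphi(\pred^i(w))
\end{equation}
for every $\varphi$ supported in $X$. For $w\in W$ define $f_w\in c_{00}(\ZZ)$ by $f_w(i)=f(\pred^i(w))$ if $i\ge0$ and $f_w(i)=0$ otherwise, and define $g_w$ likewise. Taking $\varphi=(\Sigma^jf)\,\overline g$ in \eqref{f:slice} yields
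\[
\langle\Sigma^jf,g\rangle=\sum_{w\in W}m(w)\,\langle\Sigma_\ZZ^jf_w,g_w\rangle_{\ell^2(\ZZ)},\qquad j\ge0.
\]
Exchanging $f$ and $g$ gives the same relation for $(\Sigma^*)^j$. It therefore holds for $P_t^*-P_t$, because $\gamma_t$ does not depend on the tree. By \eqref{f:skew}, applied on $T$ and on $\ZZ$,
\[
\langle(\Rz-\Rz^*)f,g\rangle=\sum_{w\in W}m(w)\,\langle\cK f_w,g_w\rangle_{\ell^2(\ZZ)}.
\]
Let $p'$ be the conjugate exponent. H\"older's inequality, together with \eqref{f:slice} for $\varphi=|f|^p$ and $\varphi=|g|^{p'}$, bounds the modulus of this sum by
\[
\|\cK\|_{p\to p}\sum_{w\in W}m(w)\,\|f_w\|_{\ell^p}\|g_w\|_{\ell^{p'}}\le\|\cK\|_{p\to p}\|f\|_p\|g\|_{p'}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Riesz}, Hardy space bound]
Let $a$ be an atom, and let $h$, $B$, $b$ be as in Lemma \ref{l:atom}. By part \ref{en:supp} of that lemma and the bound $\|a\|_1\le1$,
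\[
\|\chr_{B^c}\Sigma^i(\Sigma^*)^ja\|_1\le(i+j)/h\qquad\text{for all }i,j\ge0.
\]
Averaging and using \eqref{f:geom}, we get $\|\chr_{B^c}P_t^*a\|_1\le\tau/h$ and $\|\chr_{B^c}P_tP_t^*a\|_1\le2\tau/h$. So, by \eqref{f:factor},
\[
\|\chr_{B^c}\nabla J_ta\|_1\le3/h,\qquad t>0.
\]
On the other hand, by \eqref{f:grad},
\[
\|\nabla J_ta\|_1=\|\nabla J_t\nabla^*b\|_1\le16\beta h/t^2,\qquad t\ge2.
\]
Using Lemma \ref{l:atom}\ref{en:near} on $B$, and \eqref{f:Rint} with Fatou's lemma on $B^c$, we conclude that
\[
\|\Rz a\|_1\le\sqrt6+\frac2\pi\left(\int_0^{2h}\frac3h\,dt+\int_{2h}^\infty\frac{16\beta h}{t^2}\,dt\right)=\sqrt6+\frac2\pi(6+8\beta).
\]
By Remark \ref{r:ext}, the proof of Theorem \ref{t:Riesz} is complete.
\end{proof}

\section{Spectral multipliers}\label{s:mult}

In this section we prove Theorems \ref{t:mult} and \ref{t:MH}. We fix $s>3/2$ and put $\varepsilon=s-3/2$.

\subsection{Chebyshev expansions}
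Let $V_0=0$ and
\[
V_n=\sum_{i=0}^{n-1}\Sigma^i(\Sigma^*)^{n-1-i},\qquad n\ge1.
\]
Each $V_n$ is positive and selfadjoint, and has norm at most $n$ on every $L^p(m)$. From $\Sigma^*\Sigma=I$ we obtain
\[
\Sigma V_n=V_{n+1}-(\Sigma^*)^n,\qquad \Sigma^*V_n=V_{n-1}+(\Sigma^*)^n.
\]
Hence $2\opA V_n=V_{n+1}+V_{n-1}$ for $n\ge1$, which is the Chebyshev recursion. It follows that $V_n=v_n(\opL)$, where $v_n$ is the polynomial with $v_n(1-\cos\theta)=\sin(n\theta)/\sin\theta$.

For $F\in C[0,2]$, let $c_n(F)$, $n\ge1$, be the Fourier sine coefficients of the odd $2\pi$-periodic function $\sin\theta\,F(1-\cos\theta)$. If $\sum_nn|c_n(F)|<\infty$, then $F=\sum_nc_n(F)v_n$ uniformly on $[0,2]$, and therefore
\begin{equation}\label{f:cheb}
F(\opL)=\sum_{n\ge1}c_n(F)V_n,\qquad \|F(\opL)\|_{p\to p}\le\sum_{n\ge1}n|c_n(F)|\quad(1\le p\le\infty).
\end{equation}

\begin{lemma}\label{l:coeff}
If $G\in L^2_s(\RR)$ is supported in $[-3,3]$, then, for all real $t\ge1$ and $N\ge0$,
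\[
\sum_{n>N}n\,|c_n(G(t^2\cdot))|\lesssim_s(1+N/t)^{-\varepsilon}\|G\|_{L^2_s}.
\]
\end{lemma}
\begin{proof}
Write $c_n=c_n(G(t^2\cdot))$. We first show that
\begin{equation}\label{f:parseval}
\sum_{n\ge1}(1+n/t)^{2r}|c_n|^2\lesssim_r t^{-3}\|G\|_{L^2_r}^2
\end{equation}
for every integer $r\ge1$ and every smooth $G$ supported in $[-4,4]$. Set $\psi(\xi)=t^2(1-\cos(\xi/t))$ and $\Phi=\psi'\cdot(G\circ\psi)$. The $c_n$ are the sine coefficients of $t^{-1}\Phi(t\theta)$. By Parseval's identity, \eqref{f:parseval} thus reduces to
\[
\|\Phi^{(k)}\|_{L^2(-\pi t,\pi t)}\lesssim_r\|G\|_{L^2_r},\qquad 0\le k\le r.
\]
On $[-\pi t,\pi t]$ we have $\psi(\xi)\ge2\xi^2/\pi^2$, so only the range $|\xi|\le5$ contributes. There each derivative of $\psi$ is bounded uniformly in $t\ge1$. Consequently $\Phi^{(k)}$ is the sum of $(\psi')^{k+1}\,G^{(k)}\circ\psi$ and of bounded multiples of the functions $G^{(i)}\circ\psi$ with $i<k$. The first term is controlled by $\|G^{(k)}\|_{L^2}$, through the substitution $\mu=\psi(\xi)$ on each half of the interval. The others are controlled by $\|G^{(i)}\|_\infty\lesssim\|G\|_{L^2_r}$. This proves \eqref{f:parseval}.

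Take $\eta\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$. By density and interpolation, applied to the linear map $G\mapsto(c_n((\eta G)(t^2\cdot)))_n$, the bound \eqref{f:parseval} holds with $r=s$ for $G$ as in the statement. Since $n\le t(1+n/t)$, the Cauchy--Schwarz inequality gives
\[
\sum_{n>N}n|c_n|\lesssim_s t^{-1/2}\|G\|_{L^2_s}\Bigl(\sum_{n>N}(1+n/t)^{-1-2\varepsilon}\Bigr)^{1/2}\lesssim_s(1+N/t)^{-\varepsilon}\|G\|_{L^2_s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
Multiply $F$ by a smooth cutoff that is supported in $[-3,3]$ and equals $1$ on $[0,2]$. Then apply \eqref{f:cheb} and Lemma \ref{l:coeff} with $t=1$ and $N=0$.
\end{proof}

\subsection{Multipliers of Mihlin--H\"ormander type}
The singular part of the multiplier is handled by the following result.

\begin{prop}\label{p:dyadic}
For $j\ge1$, let $G_j$ be supported in $[1/4,2]$ with $\|G_j\|_{L^2_s}\le1$, and let $F_0=\sum_{j\ge1}G_j(4^j\cdot)$. Then $F_0(\opL)$ is bounded on $L^2(m)$, of weak type $(1,1)$, and bounded from $H^1(m)$ to $L^1(m)$.
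\end{prop}
\begin{proof}
The $G_j$ are uniformly bounded, and the supports of the $G_j(4^j\cdot)$ have bounded overlap. So $F_0$ is bounded, and $F_0(\opL)=\sum_jG_j(4^j\opL)$ strongly on $L^2(m)$.

\smallskip\noindent\emph{Weak type.}
Fix $\alpha\in(0,1)$ with $2\alpha<\varepsilon$, and let $M(\mu)=\mu^\alpha F_0(\mu)$. Then $M=\sum_j4^{-j\alpha}G_j^\sharp(4^j\cdot)$ uniformly on $[0,2]$, where the functions $G_j^\sharp(\mu)=\mu^\alpha G_j(\mu)$ are bounded in $L^2_s$. By Lemma \ref{l:coeff},
\begin{equation}\label{f:tail}
\sum_{n>N}n|c_n(M)|\lesssim\sum_{j\ge1}2^{-2j\alpha}(1+2^{-j}N)^{-\varepsilon}\lesssim N^{-2\alpha},\qquad N>0.
\end{equation}
Given $0\le f\in c_{00}(T)$ and $\lambda>0$, take $g$ and $u$ from Lemma \ref{l:fill}, so that
\[
F_0(\opL)f=F_0(\opL)g+M(\opL)u.
\]
Put $S=\{u>0\}$ and $\omega_n=\|\chr_{S^c}V_nu\|_1=\langle u,V_n\chr_{S^c}\rangle$. We claim that
\begin{equation}\label{f:escape}
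\sum_{n\ge1}n^{-2-2\alpha}\omega_n\lesssim\|f\|_1.
\end{equation}
Indeed, by scaling and the spectral theorem, $\opL^\alpha=\kappa\int_0^\infty(I-J_t)\,t^{-1-2\alpha}\,dt$ for some $\kappa=\kappa(\alpha)>0$. Hence, for $x\in S^c$,
\[
\kappa\int_0^\infty J_tu(x)\,\frac{dt}{t^{1+2\alpha}}=-\opL^\alpha u(x)=g(x)-f(x)\le g(x).
\]
By \eqref{f:factor},
\[
J_t=P_tP_t^*=\sum_{n\ge1}\frac{\tau^{n-1}}{(1+\tau)^{n+1}}V_n.
\]
If $2n\le t\le4n$, then $n\le\tau\le3n$, so the coefficient of $V_n$ is at least $(16en^2)^{-1}$. As all terms are nonnegative, we get $\sum_nn^{-2-2\alpha}V_nu\lesssim g$ on $S^c$. Integration over $S^c$ gives \eqref{f:escape}.

Next we enlarge $S$. Hopf's maximal ergodic inequality \cite[Section 1.6]{Kr} states that, if $\cO$ is a positive contraction on both $L^1(m)$ and $L^\infty(m)$, then
\[
m\Bigl(\Bigl\{\sup_{n\ge1}\frac1n\sum_{i=0}^{n-1}\cO^i\varphi>\delta\Bigr\}\Bigr)\le\frac{\|\varphi\|_1}{\delta},\qquad 0\le\varphi\in L^1(m),\ \delta>0.
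\]
Let $E$ be the set on the left for $\cO=\Sigma^*$, $\varphi=\chr_S$ and $\delta=1/2$. Then $m(E)\le2m(S)$ and, since $\Sigma^*$ preserves constants,
\[
\chr_{E^c}\le\frac2n\sum_{i=0}^{n-1}(\Sigma^*)^i\chr_{S^c},\qquad n\ge1.
\]
Every summand of $V_n(\Sigma^*)^i$ is one of the summands of $V_{n+i}$, so $V_{n+i}-V_n(\Sigma^*)^i$ is positive. It follows that
\[
\|\chr_{E^c}V_nu\|_1=\langle u,V_n\chr_{E^c}\rangle\le\frac2n\sum_{r=n}^{2n-1}\omega_r.
\]
Combining this with \eqref{f:cheb}, \eqref{f:tail} and \eqref{f:escape}, we obtain
\[
\|\chr_{E^c}M(\opL)u\|_1\le\sum_{r\ge1}\omega_r\sum_{n>r/2}\frac{2|c_n(M)|}{n}\lesssim\sum_{r\ge1}r^{-2-2\alpha}\omega_r\lesssim\|f\|_1.
\]
Therefore
\[
m(\{|F_0(\opL)f|>2\lambda\})\le m(E)+\frac{\|F_0(\opL)g\|_2^2}{\lambda^2}+\frac{\|\chr_{E^c}M(\opL)u\|_1}{\lambda}\lesssim\frac{\|f\|_1}{\lambda}.
\]

\smallskip\noindent\emph{Hardy space bound.}
Let $a$, $h$, $B$, $b$ be as in Lemma \ref{l:atom}. For $n\le h$ the function $V_na$ is supported in $B$, so \eqref{f:cheb} and Lemma \ref{l:coeff} give
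\[
\|\chr_{B^c}G_j(4^j\opL)a\|_1\le\sum_{n>h}n|c_n(G_j(4^j\cdot))|\lesssim(2^{-j}h)^{-\varepsilon}.
\]
For the same reasons, the operators $G_j^\flat(4^j\opL)$, where $G_j^\flat(\mu)=(1+\mu)G_j(\mu)$, are uniformly bounded on $L^1(m)$. By \eqref{f:grad},
\[
\|G_j(4^j\opL)a\|_1=\|G_j^\flat(4^j\opL)J_{2^j}\nabla^*b\|_1\lesssim2^{-j}h.
\]
Use the first bound when $2^j\le h$ and the second when $2^j>h$. Summing over $j$ gives $\|\chr_{B^c}F_0(\opL)a\|_1\lesssim1$. Lemma \ref{l:atom}\ref{en:near} and Remark \ref{r:ext} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:MH}]
Choose a smooth function $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then $\phi=\zeta-\zeta(4\cdot)$ is supported in $[1/4,2]$. Put $G_j=F(4^{-j}\cdot)\phi$ and $F_0=\sum_{j\ge1}G_j(4^j\cdot)$, so that $F_0=F\,\zeta(4\cdot)$ on $(0,\infty)$.

Since $\chi$ does not vanish near $1$, a partition of unity writes $\phi$ as a finite sum $\sum_i\phi_i\,\chi(\cdot/\rho_i)$, with $\phi_i\in C_c^\infty(\RR)$ and $\rho_i\in[1/4,2]$. Hence
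\[
\sup_{j\ge1}\|G_j\|_{L^2_s}\lesssim\sup_{0<t\le1}\|F(t\cdot)\chi\|_{L^2_s}.
\]
Under either hypothesis of the theorem, Proposition \ref{p:dyadic} thus applies to a multiple of $F_0$.

Assume \eqref{f:twist}, and let $F_2$ be obtained from $F(2-\cdot)$ as $F_0$ was from $F$. The proposition applies to $F_2$ too. As $F$ is locally in $L^2_s$ on $(0,2)$, there is $F_1\in L^2_s(\RR)$ such that
\[
F=F_0+F_1+F_2(2-\cdot)\qquad\text{on }(0,2).
\]
Let $\modE$ be multiplication by $(-1)^\ell$. Then $\modE\Sigma\modE=-\Sigma$, so $\modE\opL\modE=2I-\opL$. In particular neither $0$ nor $2$ is an eigenvalue of $\opL$, and
\[
F(\opL)=F_0(\opL)+F_1(\opL)+\modE F_2(\opL)\modE.
\]
By Proposition \ref{p:dyadic} and Theorem \ref{t:mult}, this operator is bounded on $L^2(m)$ and of weak type $(1,1)$. The same is true of its adjoint $\overline F(\opL)$. Interpolation and duality prove part (i).

Assume now \eqref{f:std}. Then $F$ is locally in $L^2_s$ near every point of $(0,2]$, so $F=F_0+F_1$ on $(0,2]$ for some $F_1\in L^2_s(\RR)$. The same two results give the conclusions of part (i), and show that $F(\opL)$ and $\overline F(\opL)$ are bounded from $H^1(m)$ to $L^1(m)$. If $m$ is locally doubling, then $BMO(m)$ is the dual of $H^1(m)$, and the bound from $L^\infty(m)$ to $BMO(m)$ follows by taking adjoints.
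\end{proof}

\begin{thebibliography}{99}

\bibitem{BHV}
R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, preprint (2026), arXiv:2612.06870.

\bibitem{CO}
R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. \textbf{4} (1960), 153--160.

\bibitem{CJLL}
R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, preprint (2026), arXiv:2609.23503.

\bibitem{HS}
W. Hebisch and T. Steger, \emph{Multipliers and singular integrals on exponential growth groups}, Math. Z. \textbf{245} (2003), 37--61.

\bibitem{Kr}
U. Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{LMSTV}
M. Levi, A. Martini, F. Santagati, A. Tabacco and M. Vallarino, \emph{Riesz transform for a flow Laplacian on homogeneous trees}, J. Fourier Anal. Appl. \textbf{29} (2023), article 15.

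\bibitem{LSTV}
M. Levi, F. Santagati, A. Tabacco and M. Vallarino, \emph{Analysis on trees with nondoubling flow measures}, Potential Anal. \textbf{58} (2023), 731--759.

\bibitem{LP}
L. Levine and Y. Peres, \emph{Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile}, Potential Anal. \textbf{30} (2009), 1--27.

\bibitem{Liu}
J. Liu, \emph{Endpoint behaviour of vertical and horizontal Riesz transforms for the flow Laplacian on homogeneous trees}, preprint (2026), arXiv:2611.24683.

\bibitem{MSTV}
A. Martini, F. Santagati, A. Tabacco and M. Vallarino, \emph{Riesz transform and spectral multipliers for the flow Laplacian on nonhomogeneous trees}, Rev. Mat. Iberoam. \textbf{41} (2025), 2221--2282; arXiv:2310.09113.

\bibitem{MSV}
A. Martini, F. Santagati and M. Vallarino, \emph{Heat kernel and Riesz transform for the flow Laplacian on homogeneous trees}, arXiv:2210.07148.

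\bibitem{OSS}
Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\RR^n$}, preprint (2026), arXiv:2608.18068.

\bibitem{Sp}
F. Spitzer, \emph{Principles of Random Walk}, second edition, Springer, New York, 1976.

\bibitem{W}
Z. Wang, \emph{Endpoint Riesz transforms on normalized graphs}, preprint (2026), arXiv:2609.28531.

\end{thebibliography}

\end{document}
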